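# Optimal Space for Vertex-Connectivity Certificates in Dynamic Streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assadi and Shah showed that $O(kn\log^4 n)$ bits suffice to decide and certify $k$-vertex-connectivity in one pass over a dynamic graph stream. We prove that the space complexity of computing a certificate for a simple graph is
$$\Theta\big(kn\log^2(n/k)+n\log^3 n\big)\qquad\text{for every }1\le k\le n/2 .$$
Deciding $k$-vertex-connectivity takes only $O(kn\log(n/k)+n\log^3 n)$ bits, which is optimal for $k\ge\log^2 n$ when edges have multiplicity at most two. Our certificate also closes the remaining gap for $k$-edge-connectivity certificates.

## 1. Introduction

A dynamic stream of edge insertions and deletions defines a loopless multigraph $G$ on $V=[n]$. Its final multiplicities $A_{uv}$ lie in $\{0,\dots,M\}$ for a known $M\le n^{O(1)}$. Simple graphs have $M=1$. An *edge* is a pair with $A_{uv}\ne0$. We count edges without multiplicity, but always recover them together with their multiplicity. An integer $1\le k\le n/2$ is given before the stream.

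A spanning subgraph $H\subseteq G$ is a *$k$-certificate* if $H$ is $k$-vertex-connected exactly when $G$ is. It is a *strong $k$-certificate* if $H-X$ and $G-X$ have the same components for every vertex set $X$ with $|X|<k$.

### Previous results

Guha, McGregor and Tench [GMT15] gave an $\tilde O(k^2n)$-space algorithm. Assadi and Shah [AS23] improved this to $O(kn\log^4n)$ bits, the best previous bound for both certification and decision. The known randomized lower bound for decision is $\Omega(kn)$, on multigraphs [SW15, AS23]. For spanning forests, $\Theta(n\log^3n)$ bits are necessary and sufficient [AGM12, NY19].

More is known for *edge* connectivity. Sawettamalya and Yu [SY25] compute a $k$-edge-connectivity certificate in $O(n\log^2n\cdot\max\{k,\log n\log k\})$ bits. This nearly matches the lower bounds of Robinson [Rob23] and Nelson and Yu [NY19]. They leave open both the remaining $\log\log n$ gap and the polylogarithmic gap for vertex connectivity.

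### New results

Our space bounds include all random bits and the decoder's workspace. "With high probability" (whp) means with probability $1-n^{-c}$, for any desired constant $c$.

**Theorem 1 (certificates).** There is a one-pass algorithm that whp outputs a strong $k$-certificate with fewer than $2kn$ edges, using
$$O\Big(kn\log\frac nk\,\log\frac{Mn}k+n\log^3n\Big)$$
bits. Every one-pass algorithm that outputs a $k$-certificate with probability $2/3$ needs $\Omega(kn\log^2\frac nk+n\log^3n)$ bits, even on simple graphs.

**Theorem 2 (decision).** There is a one-pass algorithm that whp decides $k$-vertex-connectivity using
$$O\Big(kn\log\frac{Mn}k+n\log^3n\Big)$$
bits. For $k\ge2$ and $M\ge2$, success probability $2/3$ requires $\Omega(kn\log\frac nk)$ bits, even without deletions.

Compared with [AS23], Theorem 1 saves a factor $\Omega(\log n)$ for every $k$, and $\Omega(\log^2n)$ for $k\ge\log n$. Theorem 2 saves a factor $\Omega(\log^3n)$ for $k\ge\log^2n$.

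These two algorithms use exhaustive search before and after the stream, and do not run in polynomial time for general $k$. With polynomial time we still improve on [AS23] for every $k$.

**Theorem 3 (polynomial time).** A strong $k$-certificate can be computed whp in one pass, polynomial time and $O(kn\log\frac nk\log^2n)$ bits.

**Corollary 4.** In one pass and $O(n\log^2n\cdot\max\{k,\log n\})$ bits, one can whp find a subgraph $H\subseteq G$ that contains, from every edge cut of $G$, either all edges or at least $k$ edges.

*Proof.* Take $H$ from Theorem 1. If an edge $uv$ is missing from $H$, then no set of fewer than $k$ vertices separates $u$ from $v$ in $H$. By Menger's theorem, $H$ has $k$ edges in every cut containing $uv$. ∎

This removes the factor $\log k$ from the bound of [SY25].

### Approach

Earlier algorithms run a spanning-forest sketch on each of $\Theta(k^2\log n)$ random induced subgraphs. We instead build a sketch from which vertices can be deleted *after* the stream (Section 3). It combines the cancellation idea of Ahn, Guha and McGregor [AGM12] with exterior products. The underlying identity is the balance of torques from rigidity theory; compare Kalai's hyperconnectivity [Kal85]. This gives Theorems 2 and 3 (Section 4).

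For Theorem 1, a direct union bound over all deleted sets costs one logarithm too many. We show that sampling from only $n^2$ vertex sets finds an edge in every cut of moderate matching number. The other cuts are handled by recursion on a random half of the vertices, at geometrically decreasing cost (Section 5).

The lower bounds (Section 6) adapt known techniques, credited there.

## 2. Preliminaries

Logarithms are binary, and $n$ is sufficiently large. Put $\ell=\lceil\log(en/k)\rceil$. There are at most $2^{k\ell}$ vertex sets of size at most $k$, and $\log n\le k\ell=O(n)$.

Fix a prime $q$ with $\max(M,4^\ell)<q\le2\max(M,4^\ell)$. Let $\mathbb F=\mathbb F_q$ and $w=\lceil\log q\rceil=O(\log(Mn/k))$. Call an integer $t$ *admissible* if $k/\ell\le t=O(n)$. For such $t$ we have $en/t\le\ell2^\ell\le4^\ell$, so
$$n\le\#\{X\subseteq V:|X|\le t\}\le4^{\ell t}\le q^t.\tag{1}$$

We also apply our sketches to subgraphs of the input. In the lemmas, $G$ may therefore have any vertex set $U\subseteq V$, while $n,k,\ell,q$ keep their values.

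The set $N(S)$ consists of the vertices outside $S$ with a neighbor in $S$. A *split* is a partition $(S,X,T)$ of $U$, and $E(S,T)$ is the set of edges between $S$ and $T$. We often specify a split by $(S,X)$ alone.

We use three published theorems.

**Fact A** (Mader [Mad72]). An $n$-vertex simple graph with at least $2kn$ edges has a $(k+1)$-vertex-connected subgraph.

**Fact B** (Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn [CGGHK17], at sampling rate $1/2$). There are constants $\beta,\gamma>0$ with the following property. If an $n'$-vertex graph has vertex connectivity at least $\beta\log n'$, then a uniformly random vertex subset induces a connected graph with probability at least $1-(n')^{-\gamma}$.

**Fact C** (Nelson and Yu [NY19]). Suppose Alice holds $S_1,\dots,S_a\subseteq[a]$ and Bob holds $T_i\subsetneq S_i$ for each $i$. A one-way public-coin protocol in which Bob, with probability $2/3$, finds an element of every $S_i\setminus T_i$ needs $\Omega(a\log^3a)$ bits.

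The following consequence of Fact A is folklore; see [AS23, Appendix A].

**Lemma 5.** Build $H$ from the empty graph, adding a new edge $uv$ only when fewer than $k$ vertices separate $u$ from $v$ in the current $H$. Then $H$ has fewer than $2kn$ edges.

*Proof.* Otherwise $H$ has a $(k+1)$-vertex-connected subgraph. When its last edge was added, the endpoints already had $k$ internally disjoint paths. ∎

**Ideal runs.** Several of our subroutines answer queries that have a unique correct answer. The *ideal run* of a procedure is the run in which these answers are all correct. Its queries do not depend on the randomness of those subroutines. The actual run equals the ideal run unless a subroutine errs on a query of the ideal run. So a union bound over those queries suffices, even when the procedure is adaptive.

## 3. Cut sketches that allow vertex deletions

Choose vectors $p_v\in\mathbb F^m$ for $v\in U$. Each vertex $u$ stores $p_u$ and
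$$y_u=\sum_vA_{uv}p_v,$$
which is easy to maintain under updates. Write $a\wedge b=ab^{\mathsf T}-ba^{\mathsf T}$.

Let $(S,X,T)$ be a split, and let $\pi$ be any linear map with $\pi p_x=0$ for all $x\in X$. Then
$$\sum_{u\in S}\pi p_u\wedge\pi y_u=\sum_{u\in S,\ v\in T}A_{uv}\,\pi p_u\wedge\pi p_v .\tag{2}$$
To see this, expand $y_u$. The terms with $v\in X$ vanish, and those with $v\in S$ cancel in pairs.

**Lemma 6 (the sketch $\mathrm{Cut}_t$).** For admissible $t$ and a constant integer $c\geq 1$, there is a sketch of $O(tw)$ bits per vertex that answers the following query. Given a split $(S,X,T)$ with $|X|\le t$, it returns $E(S,T)$ if $|E(S,T)|\le t$, and "many" otherwise. On each fixed query it errs with probability at most $q^{-t}n^{-c}$. Its workspace is $O(ntw+n\log n)$ bits.

*Proof.* We store the vectors above for two families, $p$ and $p'$.

The family $p$ lies in $\mathbb F^{10t+1}$, and any at most $5t$ of its members are linearly independent. It can be chosen greedily: by (1), each new vector has to avoid at most $q^{5t}\cdot q^{5t}$ vectors. The family $p'$ consists of independent uniform vectors in $\mathbb F^{(c+2)t+2}$.

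Given a query, let $\pi$ be the quotient map by $\operatorname{span}\{p_x:x\in X\}$. For $B\in\mathbb F^{S\times T}$ define
$$\omega(B)=\sum_{u\in S,\,v\in T}B_{uv}\,\pi p_u\wedge\pi p_v .$$
Define $\pi'$ and $\omega'$ from $p'$ in the same way. By (2), we can compute $\omega(A[S,T])$ and $\omega'(A[S,T])$.

Call $B$ a *candidate* if it has at most $t$ nonzero entries. The map $\omega$ is injective on candidates. Indeed, the difference of two candidates involves at most $4t$ vertices, none in $X$. Their vectors stay independent under $\pi$, and so the wedges of distinct unordered pairs of them are independent.

The decoder searches for a candidate $B$ with $\omega(B)=\omega(A[S,T])$. It returns $B$ if such a candidate exists and also satisfies $\omega'(B)=\omega'(A[S,T])$. Otherwise it returns "many". Since $q>M$, residues determine multiplicities.

An error requires $\Delta=A[S,T]-B\ne0$ and $\omega'(\Delta)=0$. The matrix $\Delta$ does not depend on $p'$. Condition on $(p'_x)_{x\in X}$. The remaining vectors $\pi'p'_v$ are then independent and uniform in a space of dimension $s\ge(c+1)t+2$.

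Take a nonzero row $u$ of $\Delta$. The vector $z=\sum_{v\in T}\Delta_{uv}\pi'p'_v$ is zero with probability $q^{-s}$. If $z\neq0$, condition on all vectors except $p'_u$. Then $\omega'(\Delta)$ is a fixed matrix plus $\pi'p'_u\wedge z$. The kernel of $a\mapsto a\wedge z$ is the line through $z$, so $\omega'(\Delta)=0$ with probability at most $q^{1-s}$. By (1), the error probability is at most $2q^{1-s}\le q^{-t}n^{-c}$.

The decoder holds the query, one candidate, and $O(t^2)$ field elements. This fits in the stated workspace because $t=O(n)$. ∎

For cuts with more edges than deleted vertices, we avoid $X$ by random vertex sampling, in the spirit of [GMT15].

We use the standard *one-sparse test*. For an integer vector $z$ indexed by $[n^2]$, with entries of absolute value at most $M$, store $\sum z_e$, $\sum ez_e$ and $\sum z_e\xi^e$ modulo a sufficiently large prime of size $n^{O(1)}$, where $\xi$ is random. This linear sketch has $O(\log n)$ bits. If $z$ has exactly one nonzero entry, the first two sums identify it. Checking against the third sum rejects any other fixed vector whp.

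**Lemma 7 (the sampler).** There is a sketch of $O(\log^2n)$ bits per vertex with the following property, assuming its one-sparse tests answer correctly. Given a fixed split with $|E(S,T)|>|X|$, it returns an edge of $E(S,T)$ with probability at least $1/16$, and otherwise returns nothing.

*Proof.* Give each vertex an independent random string of $\lceil\log(8n^2)\rceil$ bits. Its *$j$-color* is the prefix of length $j$. For each $j$, each vertex stores the one-sparse sketch of its signed incidence vector, restricted to edges whose endpoints have the same $j$-color. Here an edge $uv$ with $u<v$ contributes $A_{uv}$ at $u$ and $-A_{uv}$ at $v$.

For each $j$, the decoder sums these sketches over the vertices of $S$ whose $j$-color does not occur in $X$, and applies the test. The sum represents exactly the monochromatic edges of $E(S,T)$ whose color does not occur in $X$.

Let $m=|E(S,T)|$ and choose $j$ with $4m\le2^j<8m$. An edge $e\in E(S,T)$ is monochromatic with probability $2^{-j}$. Given this, any other edge is monochromatic with probability $2^{-j}$, and any vertex of $X$ has the color of $e$ with probability $2^{-j}$. So $e$ is the only represented edge with probability at least
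$$2^{-j}\big(1-(m+|X|)2^{-j}\big)\ge2^{-j-1}.$$
These $m$ events are disjoint, and $m2^{-j-1}>1/16$. ∎

## 4. Components after vertex deletions

Keep one copy of $\mathrm{Cut}_t$ and $\tau$ independent samplers. For $|X|\le t$, the procedure $\mathrm{Forest}(X)$ runs Borůvka's algorithm on $U\setminus X$ for $\tau$ rounds, starting from singletons.

In round $i$, it queries $\mathrm{Cut}_t$ on $(S,X)$ for every current component $S$. If the answer is a nonempty edge set, it takes the first edge. If the answer is "many", it asks the $i$-th sampler. It then adds the edges found, skipping any that would close a cycle.

**Lemma 8.** For fixed $X$, the ideal run of $\mathrm{Forest}(X)$ returns a spanning forest of $G-X$, except with probability at most $n(31/32)^\tau$ over the samplers' colors.

*Proof.* Let $\Phi$ be the number of current components minus the number of components of $G-X$. At least $\Phi$ current components have an outgoing edge in $G-X$. Each finds one with probability at least $1/16$, because "many" implies $|E(S,T)|>t\ge|X|$.

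If $g$ components find an edge, then $\Phi$ drops by at least $g/2$. Each round therefore multiplies $\mathbb E\Phi$ by at most $31/32$. Markov's inequality finishes the proof. ∎

**Proposition 9 (component oracle).** For admissible $t$, there is a sketch of $O(tw+\log^3n)$ bits per vertex that determines a partition $\mathcal P(X)$ of $U\setminus X$ for each $|X|\le t$, with the following guarantees.

* **(a)** Whp, simultaneously for all $X$, no edge joins different parts of $\mathcal P(X)$.
* **(b)** For each fixed $X$, whp the parts of $\mathcal P(X)$ are the components of $G-X$.

*Proof.* Run $\mathrm{Forest}(X)$ with $\tau=O(\log n)$. For each resulting component $S$, query a second, independent copy of $\mathrm{Cut}_t$ on $(S,X)$. If every answer is the empty set, output these components. Otherwise output the partition with one part.

Over all $X$, the second copy receives at most $nq^t$ queries, and they are independent of its randomness. By Lemma 6, whp it answers all of them correctly. This proves (a). For fixed $X$, the procedure makes polynomially many queries and tests, so (b) follows from Lemma 8. ∎

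**Proof of the upper bound in Theorem 2.** Take $t=k$. Accept if and only if $\mathcal P(X)$ has one part for every $|X|<k$. If $G$ is $k$-vertex-connected, we accept by (a). Otherwise fix one vertex cut of size less than $k$; by (b), we reject. ∎

**Proof of Theorem 3.** We first make $\mathrm{Cut}_k$ efficient. Enlarge $q$ if necessary so that $n<q\le n^{O(1)}$, and take $p_v=(1,v,\dots,v^{5k-1})$. Given $X$, put $f(z)=\prod_{x\in X}(z-x)$. There is a linear map sending each $p_v$ to $f(v)(1,v,\dots,v^{4k-1})$, and it kills $p_x$ for $x\in X$. So (2) gives the sums
$$\sum_{u,v}B_{uv}\,u^iv^j\qquad(0\le i,j<4k),$$
where $B_{uv}=-B_{vu}=A_{uv}f(u)f(v)$ for $u\in S$, $v\in T$, and all other entries are zero.

If $|E(S,T)|\le k$, then $B$ has at most $2k$ nonzero entries. Reed–Solomon syndrome decoding recovers a $2k$-sparse vector from its first $4k$ power sums in polynomial time. Apply it for each $j$ to recover $(\sum_vB_{uv}v^j)_u$, and then apply it to each nonzero row. Dividing by $f(u)f(v)$ gives the candidate, which we verify with $p'$ as before. If decoding produces no candidate, we answer "many".

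Now take $\tau=O(k\ell)$ samplers, for a total of $O(kn\ell\log^2n)$ bits. By Lemma 8 and a union bound, whp the ideal run of $\mathrm{Forest}(X)$ is correct for every $|X|<k$.

Start with $H$ empty, and process each pair $u,v$ as follows. While $uv\notin H$ and a max-flow computation finds a set $X$ with $|X|<k$ separating $u$ from $v$ in $H$, run $\mathrm{Forest}(X)$.

* If the forest has an edge between two components of $H-X$, add one such edge to $H$.
* Otherwise $X$ separates $u$ from $v$ in $G$, so $uv$ is not an edge. Move to the next pair.

At the end, the endpoints of each edge missing from $H$ cannot be separated in $H$ by fewer than $k$ vertices. So $H$ is a strong $k$-certificate. By Lemma 5, fewer than $2kn$ edges are added. The ideal run thus takes polynomial time, and whp the actual run equals it. ∎

## 5. The optimal certificate

Let $C$ be a sufficiently large constant divisible by $4$, and put $D=Ck\ell$. Let $\nu(S,T)$ be the size of a maximum matching in $E(S,T)$.

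Call $F\subseteq E(G)$ a *hitting set* if it contains an edge of $E(S,T)$ for every split $(S,X,T)$ with $|X|<k$ and $1\le\nu(S,T)\le D$.

**Proposition 10.** There is a sketch of $O(k\ell w+\log^3n)$ bits per vertex from which a hitting set can be listed whp, using $O(nk\ell w+n\log^3n)$ bits of workspace.

We prove this in Sections 5.1–5.3, with the parameters
$$d=D+k,\qquad\Lambda=2^{20}d,\qquad r=8\ell,\qquad b=C\lceil k/\ell\rceil .$$
Since $k+\ell\ge\log n$, they satisfy
$$br\ge8k,\qquad br\ge4C\log n,\qquad br\le8C(k+\ell)\le16D .\tag{3}$$

The sketch has three independent parts.

1. The oracle $\mathcal P$ of Proposition 9, with $t=2d$.
2. A copy of $\mathrm{Cut}_\Lambda$.
3. For each *round* $\rho\in[r]$, an independent random string of $2\ell$ bits at every vertex. For each $0\le j\le2\ell$, let $G_{\rho,j}$ consist of the edges whose endpoints have the same $j$-color (prefix of length $j$) in round $\rho$. We keep an independent copy of $\mathrm{Cut}_{8b}$ for each $G_{\rho,j}$.

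The parameters $2d$, $\Lambda$ and $8b$ are admissible. By (3), the number of bits per vertex is
$$O(dw+\log^3n+br\,\ell w)=O(k\ell w+\log^3n).$$

### 5.1 Pockets

Call two vertices *separable* if they lie in different components of $G-Q$ for some $Q$ with $|Q|\le d$.

A *pocket* for an ordered pair $(x,y)$ is a pair $(K,Z)$ of disjoint vertex sets such that

* $y\in K$, $x\in Z$, $N(K)\subseteq Z$ and $|Z|\le2d$; and
* no two vertices of $N(x)\cap K$ are separable.

The next lemma uses a minimality argument familiar from work on highly connected subgraphs; see, for example, [PTT16].

**Lemma 11.** Suppose that $x\notin B$, that $B$ contains a neighbor of $x$, and that $|N(B)|\le2d$. Then $(x,y)$ has a pocket for some $y\in B\cap N(x)$.

*Proof.* Choose a minimal $K\subseteq B$ that contains a neighbor of $x$ and satisfies $|N(K)|\le2d$.

Suppose two vertices of $N(x)\cap K$ are separable. Then they lie on opposite sides of a split $(L_1,Q,L_2)$ with $|Q|\le d$ and $E(L_1,L_2)=\emptyset$. For $i=1,2$ we have
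$$N(K\cap L_i)\subseteq Q\cup(N(K)\cap L_i).\tag{4}$$
For at least one $i$, $|N(K)\cap L_i|\le d$. Then $K\cap L_i$ contradicts the minimality of $K$.

So $(K,N(K))$ is a pocket for $(x,y)$, for any $y\in K\cap N(x)$. ∎

**Lemma 12.** Using only parts 1 and 2 of the sketch, whp the decoder selects a pocket for every pair that has one, and selects nothing for the other pairs.

*Proof.* Fix one separator of size at most $d$ for each separable pair. Also fix the set $Z$ of one pocket for each pair that has a pocket. Whp, guarantee (a) of Proposition 9 holds, and guarantee (b) holds for these $O(n^2)$ sets. Assume this.

For each pair $u,v$, the decoder searches for the first $Q$ with $|Q|\le d$ such that $u$ and $v$ lie in different parts of $\mathcal P(Q)$. The search succeeds exactly for the separable pairs. Taking $L_1$ to be the part of $u$ gives a split $(L_1,Q,L_2)$ with $E(L_1,L_2)=\emptyset$. Let $\Sigma$ be the family of these at most $n^2$ splits.

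For a pair $(x,y)$, the decoder tries every $Z$ with $x\in Z$, $y\notin Z$ and $|Z|\le2d$. Let $K$ be the part of $\mathcal P(Z)$ containing $y$. By (a), $N(K)\subseteq Z$. Hence $(K,Z)$ fails to be a pocket exactly when, for some $(L_1,Q,L_2)\in\Sigma$, the vertex $x$ has neighbors in both $K\cap L_1$ and $K\cap L_2$.

This condition can be tested with $\mathrm{Cut}_\Lambda$. By (4), the crossing edges of the split
$$\big(K\cap L_i,\ (Z\cup Q)\setminus\{x\}\big)$$
are exactly the edges between $K\cap L_i$ and $x$. There are at most $2n^4q^{2d}$ such queries, all independent of part 2. By Lemma 6, whp all are answered correctly.

The decoder selects the first $(K,Z)$ that passes. If $(x,y)$ has a pocket, then the set $Z$ fixed above passes. Indeed, by (b), the set tested with it is the component of $y$ in $G-Z$. This component is contained in the fixed pocket's set $K$, so it also forms a pocket with $Z$. ∎

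### 5.2 Sampling from the pockets

For each selected pocket $(K,Z)$, belonging to a pair $(x,y)$, write $R=N(x)\cap K$. The decoder lists edges in two ways.

* It queries $\mathrm{Cut}_\Lambda$ on $(K,Z\setminus\{x\})$. If $|R|\le\Lambda$, this lists all edges between $x$ and $R$.
* For each $\rho$ and $j$, let $\Gamma$ be the $j$-color class of $x$ in round $\rho$. If $|(Z\setminus\{x\})\cap\Gamma|\le8b$, it queries the sketch of $G_{\rho,j}$ on $(K\cap\Gamma,(Z\setminus\{x\})\cap\Gamma)$. If $|R\cap\Gamma|\le8b$, this lists all edges between $x$ and $R\cap\Gamma$.

There are polynomially many of these queries, so whp all are answered correctly. Let $F$ be the set of listed edges.

The decoder stores neither $\Sigma$ nor the list of pockets. It recomputes their members from the sketch when needed. Its loops have constant nesting depth, which gives the workspace bound of Proposition 10.

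Call a pocket *large* if $|R|>\Lambda$. If $\Lambda\ge n$, there are no large pockets and the next two lemmas are not needed. Otherwise put $j_0=\lceil\log(\Lambda/(4b))\rceil$. For a large pocket, let $j$ be the integer with
$$2b\le|R|\,2^{-j}<4b .$$
Since $n/b\le4^\ell$, both $j_0$ and $j$ lie in $[0,2\ell]$. Also $j\ge j_0$.

Let $\Gamma_\rho$ be the $j$-color class of $x$ in round $\rho$. Going through the rounds in order, call round $\rho$ *good* for this pocket if

* $|R\cap\Gamma_\rho|\le8b$ and $|(Z\setminus\{x\})\cap\Gamma_\rho|\le8b$; and
* $R\cap\Gamma_\rho$ has at least $b$ *new* vertices, meaning vertices not in $\Gamma_{\rho'}$ for any earlier good round $\rho'$.

In a good round, all edges between $x$ and $R\cap\Gamma_\rho$ are listed.

**Lemma 13.** Whp, every selected large pocket has at least $r/2$ good rounds.

*Proof.* The selected pockets are independent of part 3. Fix one, and condition on the rounds before $\rho$. By (3), at most $8br\le\Lambda/4<|R|/4$ vertices of $R$ are not new.

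Each vertex other than $x$ lies in $\Gamma_\rho$ independently with probability $2^{-j}$. The two counts in the first condition have mean less than $4b$, since $|Z|\le|R|$. The number of new vertices in $R\cap\Gamma_\rho$ has mean at least $3b/2$. By Chernoff bounds, the round is bad with probability at most $3e^{-b/12}$.

So at least $r/2$ rounds are bad with probability at most $2^r(3e^{-b/12})^{r/2}=e^{-\Omega(br)}$. Now use (3) and a union bound over at most $n^2$ pockets. ∎

We also need an expansion property of the colors. For a vertex set $Y$, say that $x\in Y$ is *crowded* in a round if more than $b/2$ vertices of $Y$ have the $j_0$-color of $x$ in that round.

**Lemma 14.** Whp, every nonempty $Y$ with $|Y|\le D$ has a vertex that is crowded in at most $r/4$ rounds.

*Proof.* Let $a=|Y|$. The claim is trivial if $a\le b/2$, so assume $a>b/2$.

Expose the colors of $Y$ one vertex at a time, round by round. Call an exposure *late* if at least $b/4$ earlier vertices of $Y$ received the same $j_0$-color in that round. At any time, at most $4a/b$ colors are that frequent. So each exposure is late with conditional probability at most
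$$(4a/b)\,2^{-j_0}\le16d/\Lambda=2^{-16}.$$

If a color class has more than $b/2$ vertices of $Y$, then at least half of their exposures were late. So if every vertex of $Y$ is crowded in more than $r/4$ rounds, at least $ra/8$ of the $ra$ exposures are late. This has probability at most $2^{ra}\cdot2^{-16ra/8}=2^{-8\ell a}$.

Since $a>b/2\ge k/\ell$, (1) shows that there are at most $4^{\ell a}$ sets of size $a$. The total failure probability is at most $\sum_{a>b/2}2^{-6\ell a}=2^{-\Omega(br)}$, which suffices by (3). ∎

### 5.3 Proof of Proposition 10

Assume the high-probability events above. Let $(S,X,T)$ be any split with $|X|<k$ and $1\le\nu(S,T)\le D$. Let $Y$ be a minimum vertex cover of $E(S,T)$. By König's theorem, $1\le|Y|\le D$. Thus $X\cup Y$ has size at most $d$, and it separates $S\setminus Y$ from $T\setminus Y$.

Choose $x\in Y$ as in Lemma 14, or arbitrarily if $\Lambda\ge n$. By symmetry, assume $x\in S$. Since $Y$ is minimum, $x$ has a neighbor in $B=T\setminus Y$. Also $N(B)\subseteq X\cup Y$. By Lemma 11, $(x,y)$ has a pocket for some $y\in B\cap N(x)$.

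Let $(K,Z)$ be the pocket that the decoder selected for $(x,y)$, and let $R=N(x)\cap K$. Then $y\in R$. Every vertex of $S\setminus Y$ is separable from $y$, so none of them lies in $R$. Hence
$$R\setminus(X\cup Y)\subseteq T.\tag{5}$$

If $|R|\le\Lambda$, then $xy\in F$ and we are done.

Otherwise, at least $r/4$ rounds are good for this pocket and have $x$ not crowded. Each such round lists edges from $x$ to at least $b$ new vertices of $R$. Since $j\ge j_0$, these vertices have the $j_0$-color of $x$, so at most $b/2$ of them lie in $Y$.

Altogether, $F$ joins $x$ to at least $rb/8\ge k$ distinct vertices of $R\setminus Y$. One of them is outside $X$, and by (5) it lies in $T$. So $F$ contains an edge of $E(S,T)$. ∎

### 5.4 Halving the vertex set

**Lemma 15.** Let $F$ be a fixed hitting set of $G$, and let $W$ be a uniformly random subset of $U$. Whp, $F\cup E(G[W])$ is a strong $k$-certificate of $G$.

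*Proof.* Fix $X$ with $|X|<k$, and fix a component $J$ of $G-X$. Let $P_1,\dots,P_a$ be the components of $(U,F)-X$ inside $J$.

Let $S$ be a union of some but not all of the $P_i$. Then $E(S,J\setminus S)$ is nonempty and contains no edge of $F$. Since $F$ is a hitting set, $\nu(S,J\setminus S)>D$.

For the analysis only, form a graph $J^+$ from $G[J]$. For each $i$, add a set $P_i'$ of at least $D$ new vertices, and make $P_i\cup P_i'$ a clique. Choose the sizes so that $J^+$ has exactly $n'=\lfloor2^{D/\beta}\rfloor$ vertices. This is possible because $n'\ge n(D+1)$ for large $C$.

After deleting fewer than $D$ vertices from $J^+$, every clique is still nonempty. Moreover, every nontrivial bipartition of the cliques is still crossed by a matching edge. So $J^+$ is $D$-vertex-connected, and $D\ge\beta\log n'$.

Extend $W$ by sampling each new vertex with probability $1/2$. By Fact B, except with probability $(n')^{-\gamma}+n2^{-D}$, the sample induces a connected subgraph of $J^+$ that meets every clique. The only edges between different cliques are edges of $G$. So the edges of $G[W\cap J]$ connect all the sets $P_i$.

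The failure probability is $2^{-\Omega(Ck\ell)}$. For large $C$, a union bound over the at most $n2^{k\ell}$ pairs $(X,J)$ finishes the proof. ∎

**Proof of the upper bound in Theorem 1.** Before the stream, let $U_0=V$, and let $U_{i+1}$ be a uniformly random subset of $U_i$. Whp, $U_I=\emptyset$ for some $I=O(\log n)$. Also whp $\sum_i|U_i|\le4n$, since this is a sum of $n$ independent geometric variables of mean $2$. Abort if either bound fails.

Keep an independent sketch from Proposition 10 for each $G[U_i]$. Their total size is $O(nk\ell w+n\log^3n)$ bits, which is the claimed bound.

Whp, each sketch lists a hitting set $F_i$ of $G[U_i]$. Given $U_i$, the set $F_i$ is independent of $U_{i+1}$. By Lemma 15, whp $F_i\cup E(G[U_{i+1}])$ is a strong $k$-certificate of $G[U_i]$ for every $i$. By downward induction, $\bigcup_{j\ge i}F_j$ is a strong $k$-certificate of $G[U_i]$. In particular, $\bigcup_jF_j$ is a strong $k$-certificate of $G$.

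As the edges are listed, add each one to $H$ if the rule of Lemma 5 permits it, testing the rule by enumerating vertex sets. The endpoints of a discarded edge remain connected in $H-X$ for every $X$ of size less than $k$ that avoids them. So $H$ is a strong $k$-certificate with fewer than $2kn$ edges. It fits in $O(knw)$ bits, by storing the multiplicities and the gaps in its sorted edge list. ∎

## 6. Lower bounds

All reductions use the following frame. Let $V_1$ be an independent set of $a=\lfloor n/4\rfloor$ vertices, and let the remaining vertices form a clique $V_2$. Since $|V_2|>k$, such a graph is $k$-vertex-connected if and only if every vertex of $V_1$ has at least $k$ distinct neighbors.

Alice runs the algorithm on the first part of the stream and sends its memory to Bob, who finishes the stream. The algorithm's random bits may be public. Let $C_0$ be a sufficiently large constant.

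### 6.1 Certificates

**The term $n\log^3n$.** Take an instance of the problem in Fact C. Identify $V_1$ with the $a$ indices, and the universe with $a$ vertices of $V_2$. Alice joins each $u\in V_1$ to $S_u$ and to $k-1$ fixed vertices of $V_2$ outside the universe. Bob deletes the edges from $u$ to $T_u$.

The final graph is $k$-vertex-connected. A certificate has at least $k$ edges at each $u$, so it reveals an element of each $S_u\setminus T_u$. Fact C gives $\Omega(n\log^3n)$.

**The term $kn\log^2(n/k)$.** First suppose $k>n/C_0$. Join each vertex of $V_1$ to a uniformly random $k$-subset of $V_2$. A certificate contains all these edges, whose entropy is $a\log\binom{|V_2|}k\ge ak\log(3/2)$. Fano's inequality gives $\Omega(kn)$, as required.

For $k\le n/C_0$ we adapt the augmented-indexing argument of Jowhari, Sağlam and Tardos [JST11]. Robinson [Rob23] proved the corresponding bound for edge connectivity.

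Put $m=\lfloor\sqrt{n/(4k)}\rfloor$ and $h=\lfloor\log m\rfloor$. A *label* is a tuple $(i,\alpha,\sigma,z)$ with $i\in[h]$, $\alpha\in[k]$, $\sigma\in[2^i]$ and $z\in[m]$. We call $i$ its *level*. There are at most $2km^2\le|V_2|$ labels. For each $u\in V_1$, let $\phi_u$ be an independent public random injection from the labels to $V_2$.

Alice holds independent uniform values $Z_{u,i,\alpha}\in[m]$. She joins $u$ to $\phi_u(i,\alpha,\sigma,Z_{u,i,\alpha})$ for all $i,\alpha,\sigma$. Bob is given a level $i$ and all values $Z_{>i}$ of higher levels, and he deletes the edges of those levels. Both players make their updates in sorted order of vertex names.

The final graph is $k$-vertex-connected. So with probability at least $2/3$, the output is a subgraph with at least $k$ edges at each $u$.

Condition on $Z$, on the stream and on the algorithm's random bits. This fixes the output. The labels are still assigned to the surviving edges at $u$ by a uniformly random bijection. There are fewer than $k2^{i+1}$ such edges, and $2^i$ of their labels begin with a given $(i,\alpha)$. So any $k$ output edges at $u$ include such a label with probability at least $1-(1-\frac1{2k})^k>3/8$.

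Bob therefore learns each $Z_{u,i,\alpha}$ with probability at least $1/4$. Let $\mathsf M$ be the message and $\mathsf R$ the public randomness. Fano's inequality gives
$$I(Z_{u,i,\alpha};\mathsf M\mid\mathsf R,Z_{>i})\ge\tfrac14\log m-1 .$$
Sum over $u$ and $\alpha$ using independence, and then over $i$ using the chain rule. This yields
$$H(\mathsf M)\ge akh\big(\tfrac14\log m-1\big)=\Omega\big(kn\log^2(n/k)\big).$$
The proof of Theorem 1 is complete. ∎

### 6.2 Decision

For $k>n/C_0$, the claim is the $\Omega(kn)$ bound of [AS23, Theorem 3], which holds for insertion-only streams with multiplicity at most two. For $2\le k\le n/C_0$ we reduce from the exists-equal problem, studied by Sağlam and Tardos [ST13]. We prove the one-way bound that we need.

Put $m=\lfloor n/(2k)\rfloor$. In $V_2$, choose $\lfloor k/2\rfloor$ disjoint groups, each with vertices labelled $0,\dots,m$. If $k$ is odd, join all of $V_1$ to one further vertex of $V_2$. A *slot* is a pair consisting of a vertex of $V_1$ and a group. There are $s=a\lfloor k/2\rfloor\ge m$ slots.

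Alice holds $x\in[m]^s$ and Bob holds $y\in\{0,\dots,m\}^s$. In slot $i$, Alice inserts the edge to the vertex labelled $x_i$, and Bob inserts the edge to the vertex labelled $y_i$. The graph is $k$-vertex-connected exactly when $x_i\ne y_i$ for all $i$. Denote this predicate by $f_x(y)$.

Let $x$ be uniform in a code $\mathcal C\subseteq[m]^s$ of distance at least $s/2$. A greedy choice gives $|\mathcal C|\ge m^s/(2^sm^{s/2})=(m/4)^{s/2}$. Let the $y_i$ be independent, taking each value in $[m]$ with probability $1/s$, and the value $0$ otherwise.

For distinct $x,x'\in\mathcal C$, we have $\Pr[f_x(y)=1]=(1-1/s)^s\ge1/4$. Given this event, $f_{x'}(y)=0$ with probability at least $1-(1-1/s)^{s/2}>1/3$. So $f_x$ and $f_{x'}$ disagree with probability more than $1/12$.

Reduce the error to $1/100$ by a constant number of repetitions, and fix the randomness so that the average error is at most $1/100$. At least half of the codewords then have error at most $1/50$ over $y$. No two of these share a message, since $2/50<1/12$. The message therefore has at least
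$$\log(|\mathcal C|/2)=\Omega\big(kn\log(n/k)\big)$$
bits. The proof of Theorem 2 is complete. ∎

## 7. Remaining questions

We do not know whether the bounds of Theorems 1 and 2 can be attained in polynomial time. For the decision problem, we have not proved a matching lower bound when $k=o(\log^2n)$ or when the graph is simple.
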